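\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hX}{\hat X}
\newcommand{\hx}{\hat x}
\newcommand{\hg}{\hat g}
\newcommand{\hm}{\hat m}
\newcommand{\Ent}{\mathrm{H}}

\begin{document}

\title[Hyperbolic measures of skew products]{A classification of the hyperbolic invariant measures of skew product diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study skew products with $\mathrm{C}^{1+\alpha}$ fiber maps over an arbitrary aperiodic ergodic base. Sun showed that nonzero exponents along the fibers force an invariant measure with atomic conditional measures. We describe all invariant measures with nonzero fiber exponents. They are exactly the measures carried by an injective Borel copy of a countable union of direct products, each the product of a finite extension of the base with a mixing Markov shift. This determines the possible numbers of atoms and, more generally, which extensions of the base occur in each homoclinic class. The proof combines shadowing with a coding argument and with the exchange of two independent orbits at sparse times.
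\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An invariant measure of a $\mathrm{C}^{1+\alpha}$ diffeomorphism is called hyperbolic if none of its Lyapunov exponents vanishes. Katok \cite{Ka,KM} proved that such a measure is accompanied by periodic orbits, and by horseshoes when its entropy is positive. A skew product over an aperiodic base has no periodic orbit, and Herman's example \cite{He} shows that it can even be minimal with positive entropy. One may still ask which invariant measures are forced by hyperbolicity along the fibers.

Let $g$ be an ergodic automorphism of a nonatomic standard probability space $(X,m)$, and let $M$ be a closed Riemannian manifold. Let $f=(g,h_x)$ be a Borel skew product on $Y=X\times M$, where each $h_x$ is a $\mathrm{C}^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$, and
\begin{equation}\label{int}
\int\log^+\big(\|h_x\|_{\mathrm{C}^{1+\alpha}}+\|h_x^{-1}\|_{\mathrm{C}^1}\big)\,dm<\infty .
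\end{equation}
An \emph{invariant measure} will always be an invariant probability measure that projects to $m$. We write $\mu=\int\mu_x\,dm$, and $h(\mu|X)$ for the entropy relative to the base. We call $\mu$ \emph{hyperbolic} if its exponents along the fibers are nonzero almost everywhere. In \cite{Su1} Sun showed:

\begin{thm}\label{TSun}
If $f$ has a hyperbolic invariant measure, then it has an invariant measure whose conditional measures on the fibers are atomic.
\end{thm}

The reduction to an ergodic aperiodic base is also made in \cite{Su1}. Condition (\ref{int}) is not stated there. It is the usual hypothesis of Pesin theory, and it holds for every $\mathrm{C}^{1+\alpha}$ skew product on a compact manifold. We show in Section \ref{Shyp} that Theorem \ref{TSun} is false if it is simply dropped.

Sun later obtained ergodic measures of all relative entropies between $0$ and $h(\mu|X)$ \cite{Su2}. Huang, Lian and Lu \cite{HLL} constructed random periodic orbits and horseshoes for systems that are Anosov on the fibers, and Huang and Lu \cite{HL} derived weak horseshoes from positive entropy. Over Anosov bases, Castro and Froyland \cite{CF} showed that at most countably many ergodic hyperbolic measures have maximal relative entropy. These results produce or count particular measures. For a single diffeomorphism there are also classification theorems, based on Hochman's work \cite{Ho1,Ho2}; see Buzzi \cite{Bu}. In particular, Boyle and Buzzi \cite{BB} showed that a $\mathrm{C}^{1+\alpha}$ surface diffeomorphism is Borel isomorphic to a Markov shift if measures of zero entropy are neglected.

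We obtain a classification for skew products, in any dimension and with no hyperbolic measure neglected. A \emph{mixing Markov shift} $(\Sigma,\sigma)$ is the shift on the bi-infinite paths of a countable irreducible aperiodic graph; it may be a single point. A map is \emph{over $X$} if it commutes with the projections to $X$. Two ergodic hyperbolic measures are in the same \emph{homoclinic class} if they are joined in both directions by hyperbolic heteroclinic orbits in the fibers; see Section \ref{Sclass}.

\begin{thm}\label{Tmain}\textnormal{(Main Theorem)}
After an invariant null set is removed from $X$, there are at most countably many ergodic finite extensions $(X_i,g_i)$ of $(X,g)$, mixing Markov shifts $\Sigma_i$ of finite entropy, and an injective Borel map over $X$
$$\Phi:\bigsqcup_i X_i\times\Sigma_i\longrightarrow X\times M$$
with the following properties.
\begin{enumerate}
\item $\Phi\circ(g_i\times\sigma)=f\circ\Phi$ on $X_i\times\Sigma_i$.
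\item An invariant measure of $f$ is hyperbolic if and only if it is carried by the image of $\Phi$.
\item The ergodic invariant measures carried by $\Phi(X_i\times\Sigma_i)$ form exactly one homoclinic class.
\end{enumerate}
\end{thm}

The shifts $\Sigma_i$ do not depend on the base point. Thus, up to a Borel change of coordinates, the base acts on the hyperbolic part of $f$ only by permuting finitely many sheets in each class. Theorem \ref{TSun} follows by taking a periodic orbit in some $\Sigma_i$. The next statement is the sharp form of that theorem and of the result of \cite{Su2}. Weak convergence is tested on the functions $\mathbf 1_A\otimes\psi$, with $A\subset X$ measurable and $\psi\in C(M)$.

\begin{cor}\label{Cuniv}
Let $\mu$ be an ergodic hyperbolic measure with nonatomic conditional measures. Let $\hX\times\Sigma$ be the piece that carries it, $p$ the degree of $\hX\to X$, and $\bar h$ the entropy of $\Sigma$. Then $\bar h>0$, $\bar h\ge h(\mu|X)$, and the following hold.
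\begin{enumerate}
\item The numbers of atoms per fiber of the fiberwise atomic ergodic measures in the class of $\mu$ are exactly $p,2p,3p,\dots$. For each $k\ge1$, $\mu$ is a weak limit of such measures with $kp$ atoms.
\item An ergodic extension $Z\to X$ with $h(Z|X)<\bar h$ is isomorphic over $X$ to a measure in the class if and only if it factors through $\hX$.
\item At most one measure in the class has relative entropy $\bar h$. If it exists, it is isomorphic over $\hX$ to the product of $\hX$ with a Bernoulli shift.
\end{enumerate}
If $\mu$ is relatively weakly mixing over $X$, then $p=1$. In that case $\mu$ is a limit of measures on invariant graphs, and every ergodic extension of $X$ of relative entropy less than $\bar h$ is realized by $f$.
\end{cor}

For two-dimensional fibers, ergodic measures of positive relative entropy are hyperbolic, so Theorem \ref{Tmain} describes all of them. Sometimes the whole system splits.

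\begin{cor}\label{Csurf}
Let $\dim M=2$. Suppose that exactly one invariant measure maximizes the relative entropy, that this maximum is positive, and that the measure is relatively weakly mixing. After a null set is removed from $X$, the map $f$ on all of $X\times M$ is Borel isomorphic over $X$ to $g\times\sigma$ on $X\times\Sigma$, for some mixing Markov shift $\Sigma$.
\end{cor}

The plan of the proof is Hochman's \cite{Ho1,Ho2}: embed everything below the top entropy, identify the top, and absorb what is invisible to invariant measures. The homoclinic relation is modeled on that of Buzzi, Crovisier and Sarig \cite{BCS}, who proved the analogue of Corollary \ref{Cuniv}(3) for a single diffeomorphism by symbolic dynamics. We use no Markov partition. Instead we exchange two independent orbits, an idea of Petersen, Quas and Shin \cite{PQS} for factor maps of subshifts.

\section{Shadowing lemma}\label{Sshad}

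Throughout the paper we discard invariant null subsets of the base when convenient, so that all objects are Borel. We prove shadowing by inverting the linearized equation, as in \cite{Pa}.

Embed $M$ in $\R^d$ and extend each $h_x$ to a neighborhood of $M$ by composing with the nearest point projection. After rescaling, there is a function $K\ge2$ with $\log K\in L^1(m)$ that bounds $\|Dh_x\|$ and the $\alpha$-H\"older constant of $Dh_x$ on the $1$-neighborhood of $M$, and also the Lipschitz constants of $h_x^{\pm1}$ on $M$. For $y$ over $x$ write $f^ny=(g^nx,y_n)$, $h_n=h_{g^nx}$ and $K_n=K(g^nx)$. We may assume $\log K_n=o(|n|)$. Given $x$ and a sequence $u=(u_n)_{n\in\Z}$ in $M$, put
$$A_n=Dh_n(u_n),\qquad (L_uv)_n=v_n-A_{n-1}v_{n-1}.$$
We regard $L_u$ as a $\Z\times\Z$ matrix with $d\times d$ blocks.

\begin{defin}
Let $0<\chi<1$. A point $y$ is \emph{$\chi$-regular} if $L_y$ has a two-sided inverse matrix $G_y$ for which the numbers
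$$\ell_k(y)=K_{k-1}+K_k+\sup_ne^{\chi|n-k|}\big(\|G_y(n,k)\|+\|G_y(k,n)\|\big)$$
are finite and $\log\ell_k(y)=o(|k|)$. It is \emph{regular} if it is $\chi$-regular for some $\chi$. A \emph{gauge} is a nondecreasing function $\omega\ge1$ with $\log\omega(t)=o(t)$. The \emph{Pesin set} $\Lambda(\chi,\omega)$ consists of the $\chi$-regular points with $\ell_k(y)\le\omega(|k|)$ for all $k$.
\end{defin}

The inverse is unique, since a product $G'LG$ converges absolutely. By compactness, having an inverse with $\ell_k\le Ce^{\chi|k|}$ is a closed condition on $(A_n,K_n)$, and the inverse is continuous on this closed set. Hence the regular points form an invariant Borel set.

\begin{pro}\label{Preg}
An invariant measure is hyperbolic if and only if almost every point is regular.
\end{pro}

\begin{proof}
Suppose the measure is hyperbolic. Let $\Pi^s_k,\Pi^u_k$ be the projections of $\R^d$ given by the Oseledets splitting at $f^ky$, the normal space being counted as stable. Put $G(n,k)=A_{n-1}\cdots A_k\Pi^s_k$ for $n\ge k$, and $G(n,k)=-(A_{k-1}\cdots A_n|_{E^u})^{-1}\Pi_k^u$ for $n<k$. This inverts $L_y$. The usual Pesin estimates \cite{BP} show that $y$ is $\chi$-regular when $\chi$ is less than the moduli of all exponents.

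Conversely, at a regular point every tangent vector is a sum $v=G(0,0)v-A_{-1}G(-1,0)v$ of two tangent vectors. The first decays exponentially in the future and the second in the past. So no exponent is zero.
\end{proof}

\begin{thm}\label{Tshad}
For each $\chi\in(0,1)$ there are $\epsilon,c\in(0,\chi)$ and $R_*$ with the following property. Fix $x$, a sequence $u$ in $M$, and numbers $R_k\ge R_*$ with $|R_{k+1}-R_k|\le1/10$. Suppose that for every $k$ there is a $\chi$-regular point $w^k$ over $x$ with
$$\ell_k(w^k)\le e^{\epsilon R_k},\qquad |u_n-w^k_n|\le e^{-\chi R_k}\quad\text{for }|n-k|\le R_k .$$
\begin{enumerate}
\item There is a unique $z$ over $x$ with $|z_n-u_n|\le e^{-cR_n}$ for all $n$.
\item If $z$ and $z'$ both satisfy this inequality for $s\le n\le t$, then $|z_n-z'_n|\le e^{-c(n-s)/2}+e^{-c(t-n)/2}$ for these $n$.
\item If $\log\ell_k(w^k)=o(|k|)$, then the point $z$ in \textnormal{(1)} is regular.
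\end{enumerate}
\end{thm}

\begin{proof}
Take $c=\alpha\chi/8$, $\epsilon=\alpha c/200$ and $R_*$ large. Put $\lambda_k=\sup_j\ell_j(w^j)e^{-\epsilon|j-k|}$, so that $\lambda_k\le e^{\epsilon R_k}$.

We first invert $L_u$, using only that $\epsilon\le\alpha\chi/100$. Define $G_0(n,k)=G_{w^k}(n,k)$ and $G_1(k,n)=G_{w^k}(k,n)$ for $|n-k|\le R_k-1$, and let the other entries be zero. Put $E_0=I-L_uG_0$ and $E_1=I-G_1L_u$. The entries $E_0(n,k)$ and $E_1(k,n)$ vanish for $|n-k|>R_k$. The others come from replacing $w^k$ by $u$ and from the truncation. Since $K_n\le e^{2\epsilon R_k}$ in the window, they are bounded by
$$e^{3\epsilon R_k}\big(e^{-\alpha\chi R_k}+e^{-\chi(R_k-2)}\big)\le e^{-4cR_k}\le e^{-2cR_*}e^{-2c|n-k|}.$$
So $E_0$ and $E_1$ have norm at most $1/2$ in the submultiplicative norm $\sum_je^{c|j|}\sup_n\|E(n,n+j)\|$. Hence $G_0(I-E_0)^{-1}$ is a right inverse of $L_u$, with entries at most $C\lambda_ne^{-c|n-k|}$. Likewise $(I-E_1)^{-1}G_1$ is a left inverse, with entries at most $C\lambda_ke^{-c|n-k|}$. By absolute convergence they are the same matrix $G$, and
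\begin{equation}\label{green}
\|G(n,k)\|\le C\min(\lambda_n,\lambda_k)e^{-c|n-k|}.
\end{equation}

The sequence $u+v$ is an orbit exactly when $L_uv=Q(v)$, where
$$Q(v)_n=h_{n-1}(u_{n-1}+v_{n-1})-u_n-A_{n-1}v_{n-1}.$$
Such an orbit lies in $M$. We have $|Q(0)_n|\le2e^{(\epsilon-\chi)R_n}$. On the set $\mathcal B=\{v:|v_n|\le e^{-cR_n}\text{ for all }n\}$ we have
$$|Q(v)_n-Q(v')_n|\le K_{n-1}e^{-\alpha cR_{n-1}}|v_{n-1}-v'_{n-1}|.$$
By (\ref{green}), there is $\theta$, tending to $0$ as $R_*\to\infty$, such that
\begin{align*}
|(GQ(0))_n|&\le\theta\sum_ke^{-c|n-k|}e^{-cR_k},\\
|(GQ(v)-GQ(v'))_n|&\le\theta\sum_ke^{-c|n-k|}|v_k-v'_k|.
\end{align*}
Also $\sum_ke^{-c|n-k|}\psi_k\le C\psi_n$ whenever $\log\psi$ is $c/2$-Lipschitz. Thus $GQ$ maps $\mathcal B$ into itself and contracts the supremum norm. Its fixed point gives $z$.

For (2), let $\Delta=(z-z')\mathbf 1_{[s,t]}$ and $\psi_n=e^{-c|n-s|/2}+e^{-c|n-t|/2}$. On $(s,t]$ the sequence $L_u\Delta$ equals $Q(z-u)-Q(z'-u)$. Its only other entries are $\Delta_s$ at $s$ and $-A_t\Delta_t$ at $t+1$. Applying $G$ gives
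$$|\Delta_n|\le\theta\sum_ke^{-c|n-k|}|\Delta_k|+\theta\psi_n,$$
and hence $\max|\Delta_n|/\psi_n\le1$. This proves (2), and also the uniqueness in (1).

Finally, the sequence $(z_n)$ satisfies the hypothesis on $u$ with $c/2$ in place of $\chi$. So the first step inverts $L_z$ with a bound of the form (\ref{green}). In case (3) we have $\log\lambda_k=o(|k|)$, so $z$ is regular.
\end{proof}

\begin{defin}
Let $y,y'$ be regular points in one fiber. A \emph{link} from $y$ to $y'$ is a regular point $w$ of that fiber such that $|w_n-y_n|\to0$ exponentially as $n\to-\infty$ and $|w_n-y'_n|\to0$ exponentially as $n\to+\infty$. If there is one, we write $y\to y'$. The link has \emph{type} $(\chi,\omega)$ if $w\in\Lambda(\chi,\omega)$ and these distances are at most $\omega(0)e^{-\chi|n|}$, for $n\le0$ and $n\ge0$ respectively.
\end{defin}

\begin{cor}\label{Crect}
The regular points are covered by countably many Borel sets, called \emph{rectangles}, such that $y\to y'$ whenever $y,y'$ lie in the same rectangle and the same fiber.
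\end{cor}

\begin{proof}
For rational $\chi$ and an integer $R\ge R_*$, put $R_k=R+|k|/10$. Take the $\chi$-regular points with $\ell_k\le e^{\epsilon R_k}$ for all $k$. Split them into finitely many sets on which each $y_n$, $|n|\le2R$, varies by at most $e^{-2R}$. Apply Theorem \ref{Tshad} with $u_k=y_k$, $w^k=y$ for $k<0$, and $u_k=y'_k$, $w^k=y'$ for $k\ge0$. If $|n-k|\le R_k$ and $n,k$ lie on opposite sides, then $|n|\le R_k\le2R$. So the hypothesis holds, and $z$ is a link.
\end{proof}

Write $d_T(n)$ for the distance from $n$ to a set $T\subset\Z$.

\begin{cor}\label{Cexp}
Given $(\chi,\omega)$ and $C,b>0$, there is $\delta>0$ with the following property. Let $y,y'$ lie in one fiber and let $T\ne\emptyset$. Suppose that $f^ty\in\Lambda(\chi,\omega)$ and $|y_t-y'_t|\le\delta$ for $t\in T$, and that $|y_n-y'_n|\le Ce^{-bd_T(n)}$ for all $n$. Then $y=y'$.
\end{cor}

\begin{proof}
Use the uniqueness in Theorem \ref{Tshad} with $u=y$, $w^k=y$ and $R_k=R+\gamma d_T(k)$. Here $\gamma=\min(1/10,b/2c)$, and $R\ge R_*$ is so large that $\omega(t)\le e^{\epsilon(R+\gamma t)}$ for all $t$. The inequality $|y_n-y'_n|\le e^{-cR_n}$ holds when $d_T(n)$ exceeds some constant. It holds for the other $n$ if $\delta$ is small, since $\omega$ bounds the Lipschitz constants.
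\end{proof}

Taking $T=\{0\}$, we see that the links from $y$ to $y'$ with given decay constants form a discrete set. So there are at most countably many links. By the Lusin--Novikov theorem the relation $\to$ is Borel, and there is a Borel choice $[y,y']$ of a link. By Egorov's theorem, for any finite measure on this relation the link $[y,y']$ has one fixed type outside a set of arbitrarily small measure.

An \emph{$N$-itinerary} of type $(\chi,\omega)$ consists of a nonempty set $T=\{t_i\}\subset\Z$ of \emph{switching times}, with $t_{i+1}-t_i\ge N$, and of regular points $y^i,w^i$ in one fiber such that $f^{t_i}w^i$ is a link of this type from $f^{t_i}y^{i-1}$ to $f^{t_i}y^i$. We say that it \emph{follows} $y^i$ on $[t_i,t_{i+1}]$. Before a first or after a last switching time, this interval is a half-line.

\begin{thm}\label{Tglue}
For each type there is $b>0$ such that, for all large $N$, every $N$-itinerary determines a regular point $z$, in a Borel and equivariant way, with the following properties.
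\begin{enumerate}
\item $|z_{t_i}-w^i_{t_i}|\le e^{-bN}$.
\item $|z_n-y^i_n|\le2\omega(0)e^{-bd_T(n)}$ on the interval where $y^i$ is followed.
\item If two itineraries have the same switching times and links in $[s,t]$, where $s,t\in T\cup\{\pm\infty\}$, then their points satisfy $|z_n-z'_n|\le e^{-b(n-s)}+e^{-b(t-n)}$ on $[s,t]$.
\end{enumerate}
If $y^i$ is followed between two switching times, then $y^i\to z\to y^i$.
\end{thm}

\begin{proof}
Let $t_{i(k)}$ be the switching time nearest to $k$, the earlier one in case of a tie. Put $u_k=w^{i(k)}_k$ and $R_k=(N+d_T(k))/10$, and use $w^{i(k)}$ as the reference orbit at $k$. Then $\ell_k(w^{i(k)})\le\omega(d_T(k))$. This is subexponential in $k$, and at most $e^{\epsilon R_k}$ for large $N$.

Suppose $|n-k|\le R_k$ and $i(n)\ne i(k)=i$, say $n>k$. Put $\Delta=t_{i+1}-t_i$, so that $n\ge t_i+\Delta/2$. If $k<t_i$ then $n-k\ge d_T(k)+N/2>R_k$, which is excluded. Thus $t_i\le k\le t_i+\Delta/2$ and $R_k\le0.15\Delta$. It follows that $i(n)=i+1$, and that $n$ is at distance at least $2R_k$ from $t_i$ and $t_{i+1}$. Comparing both orbits with $y^i$ gives
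$$|w^i_n-w^{i+1}_n|\le2\omega(0)e^{-2\chi R_k}\le e^{-\chi R_k}.$$
Theorem \ref{Tshad} now gives $z$ and (1)--(3), with $b=c/10$. For the last assertion, delete all switches after $t_i$, or all switches before $t_{i+1}$. By (2) and (3) the resulting points are the required links.
\end{proof}

\section{Homoclinic classes and finite extensions of the base}\label{Sclass}

A \emph{Borel extension} of $X$ is an automorphism of a standard Borel space together with an equivariant Borel map to $X$. A Borel subset is \emph{negligible} if it is null for every invariant measure, or equivalently for every ergodic one. An \emph{embedding} is an equivariant Borel injection. An \emph{almost embedding} is an embedding defined outside an invariant negligible set. Images and preimages of negligible sets under embeddings over $X$ are negligible. We write $\nu\times_X\nu'$ for the relatively independent product.

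\begin{lem}\label{Ltrans}
For any invariant measure on $Y\times_XY\times_XY$, almost every triple with $y\to y'\to y''$ satisfies $y\to y''$.
\end{lem}

\begin{proof}
It suffices to consider the set of triples for which $[y,y']$ and $[y',y'']$ have a given type. Almost every such triple returns to this set at arbitrarily large times $t$. Apply Theorem \ref{Tglue}, switching from $y$ to $y'$ at time $0$ and from $y'$ to $y''$ at time $t$.
\end{proof}

Fix an ergodic hyperbolic measure $\mu$. Put $O(y)=\{y':y\to y'\}$ and $I(y)=\{y':y'\to y\}$.

\begin{pro}\label{Pperiod}
There is a finite extension $(\hX,\hm,\hg)$ of $X$ which is a factor of $\mu$ over $X$, and such that for $\mu\times_X\mu$-almost every pair, $y\to y'$ if and only if $y$ and $y'$ have the same image in $\hX$.
\end{pro}

\begin{proof}
By Corollary \ref{Crect}, $O(y)$ and $I(y)$ have positive $\mu_x$-measure for almost every $y$. By ergodicity $\mu_x(O(y))$ is constant. For almost every pair with $y\to y'$, Lemma \ref{Ltrans} gives $O(y')\subset O(y)$ modulo $\mu_x$, and hence $O(y')=O(y)$ modulo $\mu_x$.

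Partition each fiber according to the value of $O(y)$ in the measure algebra of $\mu_x$. This partition is invariant, and the cell of almost every $y$ contains $O(y)$ modulo $\mu_x$. By ergodicity there are $p<\infty$ cells, each of measure $1/p$. Almost every point $y'$ of the cell of $y$ that lies outside $O(y)$ would have $\mu_x(I(y'))=0$. So the cell equals $O(y)$. Numbering the cells measurably gives $\hX=X\times\{1,\dots,p\}$.
\end{proof}

Write $\mu=\int\mu_{\hx}\,d\hm$. Let $Y_\mu$ be the set of regular $y$ for which there is $\hx$ over $x$ such that $O(y)$ and $I(y)$ both have $\mu_{\hx}$-measure one, and $\mu_{\hx'}$-measure zero for every other $\hx'$ over $x$. Put $\pi(y)=\hx$. Then $Y_\mu$ is an invariant Borel set that carries $\mu$, and $\pi$ makes it a Borel extension of $\hX$. Every invariant measure on $Y_\mu$ projects to $\hm$, because its projection is absolutely continuous with respect to this ergodic measure.

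\begin{lem}\label{Lclass}
\begin{enumerate}
\item For any invariant measure on $Y\times_XY\times_XY$, almost every triple with $y,y'\in Y_\mu$ and $y\to z\to y'$ satisfies $z\in Y_\mu$ and $\pi(y)=\pi(z)=\pi(y')$.
\item If $\nu,\nu'$ are invariant measures on $Y_\mu$, then $y\to y'$ for $\nu\times_{\hX}\nu'$-almost every pair.
\end{enumerate}
\end{lem}

\begin{proof}
Adjoin a point $v$ with law $\mu_x$, independently given $x$. In (1), Lemma \ref{Ltrans} gives almost surely
$$\pi(v)=\pi(y)\ \Rightarrow\ v\to y\ \Rightarrow\ v\to z\ \Rightarrow\ v\to y'\ \Rightarrow\ \pi(v)=\pi(y').$$
So $\pi(y)=\pi(y')$, and $I(z)$ is the corresponding cell modulo $\mu_x$. The same argument applies to $O(z)$. In (2), we have $y\to v\to y'$ when $\pi(v)=\pi(y)$.
\end{proof}

For ergodic hyperbolic measures, write $\nu\sim\mu$ if both $\{y\to y'\}$ and $\{y'\to y\}$ have positive $\nu\times_X\mu$-measure.

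\begin{pro}\label{Pcount}
We have $\nu\sim\mu$ if and only if $\nu(Y_\mu)=1$. This is an equivalence relation with at most countably many classes, which we call the \emph{homoclinic classes}.
\end{pro}

\begin{proof}
If $\nu\sim\mu$, then by ergodicity $\mu_x(I(z))$ and $\mu_x(O(z))$ are positive for $\nu$-almost every $z$. Lemma \ref{Lclass}(1), applied to $\mu\times_X\nu\times_X\mu$, gives $\nu(Y_\mu)=1$. The converse follows from the definition of $Y_\mu$, and transitivity from Lemma \ref{Lclass}(2). For a fixed rectangle $\Pi$, the sets $\{x:\mu_x(\Pi)>0\}$ attached to inequivalent measures are disjoint modulo $m$. Every hyperbolic measure charges some rectangle, so there are at most countably many classes.
\end{proof}

Let $\bar h$ be the supremum of $h(\nu|X)=h(\nu|\hX)$ over the invariant measures on $Y_\mu$. It is finite by Ruelle's inequality \cite{BaB}. We call the class \emph{trivial} if all these measures have Dirac conditional measures over $\hX$. A trivial class has only one invariant measure, since we can average two. In that case $Y_\mu$ is, up to a negligible set, a graph over $\hX$.

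\section{Horseshoes over a set of return times}

Keep the class $Y_\mu$ fixed. For $B\subset\hX$ of positive measure and $q\ge2$, let
$$S(B,q)=\{(\hx,a)\in\hX\times\{1,\dots,q\}^\Z: a_n=1\text{ whenever }\hg^n\hx\notin B\},$$
with the map $\hg\times\sigma$. Independent uniform symbols at the visits to $B$ give an invariant measure of relative entropy $\hm(B)\log q$. By the Rokhlin--Alpern lemma, we can fix for each $n$ a set $F_n\subset\hX$ whose return times are $n$ or $n+1$.

Let $\nu$ be an invariant measure on $Y_\mu$, and let $q_n\ge2$ be integers. Given $r,\eta>0$, call $\hx$ \emph{$n$-good} if every union of fewer than $q_n$ Bowen balls $\{y':\max_{0\le j<n}|y'_j-y_j|\le r\}$ has $\nu_{\hx}$-measure less than $1-3\eta$. We say that $\nu$ \emph{has growth} $(q_n)$ if, for some $r$ and $\eta$, the measure of the $n$-good set tends to $1$. The second part of the next lemma is the random form of Katok's entropy formula; compare \cite{Ka,Su2}.

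\begin{lem}\label{Lgrowth}
If the measures $\nu_{\hx}$ are not Dirac, then $\nu$ has growth $q_n=2$. If $\nu$ is ergodic and $0<t<h(\nu|X)$, then $\nu$ has growth $q_n=\lceil e^{nt}\rceil$.
\end{lem}

\begin{proof}
In the first case, for small $r$ and $\eta$ the $1$-good points have positive measure, and almost every orbit visits them.

In the second case, take $\zeta>0$ and a finite partition $P$ of $M$ with $\nu$-null boundary and relative entropy greater than $t+3\zeta$. Take $r$ so small that the $2r$-neighborhood of the boundary has very small measure. The ergodic theorem and the relative Shannon--McMillan--Breiman theorem give sets $\Omega_n$, with $\nu(\Omega_n)\to1$, whose intersection with any Bowen ball is covered by $e^{\zeta n}$ cylinders of conditional measure at most $e^{-n(t+2\zeta)}$. So $e^{nt}$ balls cover $\nu_{\hx}$-measure at most $e^{-\zeta n}+1-\nu_{\hx}(\Omega_n)$.
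\end{proof}

\begin{pro}\label{Phorse}
Suppose $\nu$ has growth $(q_n)$. For large $n$ there are sets $B_n\subset\hX$ with $n\hm(B_n)\to1$, and equivariant Borel maps $\Gamma:S(B_n,q_n)\to Y$ over $X$, such that:
\begin{enumerate}
\item $\Gamma(\hx,\cdot)$ is continuous and injective for each $\hx$;
\item outside a negligible set, $\Gamma(\hx,a)\in Y_\mu$ and $\pi\Gamma(\hx,a)=\hx$.
\end{enumerate}
If $\nu$ is ergodic, we can also require that $\Gamma$ send every invariant measure into a given weak neighborhood of $\nu$.
\end{pro}

\begin{proof}
Given a type, let $D$ be the set of $v\in Y_\mu$ such that $[v,y]$ and $[y,v]$ exist and have this type for a set of $y$ of $\nu_{\pi(v)}$-measure greater than $1-\eta$. By Lemma \ref{Lclass}(2), we can choose the type so that $\nu(D)>1/2$. Fix $N$ large enough for Theorem \ref{Tglue}, with $2\omega(0)e^{-bN}<r/2$. The set $B_*=\{\hx:\nu_{\hx}(D\cap f^{-N}D)>0\}$ has positive measure. On it choose measurably a point $v(\hx)\in D\cap f^{-N}D$ with $\pi(v(\hx))=\hx$.

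Let $B'_n$ be the set of $\hx\in B_*$ such that $\hg^{2N}\hx$ is $n$-good. We choose $B_n\subset B'_n$ with return times at least $n+3N$ and with $n\hm(B_n)\to1$. To do so, fix $\zeta>0$. There is $J$ such that $U_n=\bigcup_{0\le j<J}\hg^{-j}B'_n$ has measure greater than $1-\zeta$ for all large $n$. Put $n'=n+3N+J$. One of the $n'$ disjoint translates of $F_{n'}$ has measure at most $\zeta/n'$ outside $U_n$. Move each of its points in $U_n$ forward to its first visit to $B'_n$. The resulting set has the required return times, and measure at least $1/(n'+1)-\zeta/n'$. Now let $\zeta\to0$ slowly.

Let $\hx\in B_n$ have return time $\tau$. Call $y\in\pi^{-1}(\hx)$ \emph{admissible} if the links
$$[f^Nv(\hx),f^Ny]\quad\text{and}\quad[f^\tau y,v(\hg^\tau\hx)]$$
have the chosen type. The admissible points have $\nu_{\hx}$-measure greater than $1-2\eta$. So we can choose measurably, one after another, admissible points $y^1(\hx),\dots,y^{q_n}(\hx)$ any two of which are more than $r$ apart at some time in the window $[2N,2N+n)$.

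To $(\hx,a)\in S(B_n,q_n)$ we attach an $N$-itinerary. For consecutive visits $t<t'$ to $B_n$, it follows the orbit of $v(\hg^t\hx)$ on $[t,t+N]$ and the orbit of $y^{a_t}(\hg^t\hx)$ on $[t+N,t']$. Let $z=\Gamma(\hx,a)$ be its point. The windows are at distance at least $N$ from the switching times. So Theorem \ref{Tglue}(2) gives injectivity in $a$, and Theorem \ref{Tglue}(3) gives continuity.

Let $\hx\in B_n$. Keep the itinerary up to time $0$, switch at time $N$ to any admissible $y'$, and follow it forever. This shows $z\to y'$. In the same way $y\to z$ whenever $[y,v(\hx)]$ has the chosen type. Thus $O(z)$ and $I(z)$ have positive $\nu_{\hx}$-measure. Given an invariant measure on $S(B_n,q_n)$, adjoin independent points $y,y'$ with law $\nu_{\hx}$. Lemma \ref{Lclass}(1) then gives (2).

For the last assertion, fix finitely many test functions. Require also that their averages along each $y^j$ over the window be close to their $\nu$-integrals. For large $n$ this excludes conditional measure less than $\eta$, except for a set of $\hx$ of measure tending to zero, which we remove from $B'_n$. The windows have density $n\hm(B_n)\to1$, and on them $z$ is within $2\omega(0)e^{-bN}$ of the orbit followed. So it suffices to take $N$ and then $n$ large.
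\end{proof}

By (1) and (2), $\Gamma$ is an almost embedding into $Y_\mu$ over $\hX$. The two cases of Lemma \ref{Lgrowth} therefore give:

\begin{cor}\label{Chorse}
If the class is not trivial, then $\bar h>0$, and $S(B,q)$ almost embeds in $Y_\mu$ over $\hX$ with $\hm(B)\log q$ arbitrarily close to $\bar h$.
\end{cor}

\section{Coding extensions of smaller entropy}

For one ergodic measure the next result is essentially the relative Krieger theorem \cite{KW,DP}. We need all measures at once, as in \cite{Ho1}. The use of variable-length codes follows \cite{Se}.

\begin{pro}\label{Pcode}
Let $W$ be a Borel extension of $\hX$ whose ergodic invariant measures all have relative entropy at most $t<\hm(B)\log q$. Then $W$ almost embeds in $S(B,q)$ over $\hX$.
\end{pro}

\begin{proof}
Outside a negligible set, the ergodic decomposition gives an invariant Borel map $w\mapsto\nu_w$, with $\nu_w=\nu$ almost everywhere for each ergodic $\nu$. Split $B$ into sets $B',B_1,B_2,\dots$ of positive measure, with $t+\zeta<\hm(B')\log q$ for some $\zeta>0$. Fix a Borel injection of the space of measures into $\{1,2\}^{\mathbb N}$. At every visit to $B_j$ write the $j$-th digit of $\nu_w$. The image of $w$ will then determine $\nu=\nu_w$. We use the visits to $B'$, called \emph{slots}, to record $w$.

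For a finite partition $P$ of $W$, let $P^n$ be the partition into names on $[0,n]$, and $h(P)$ the relative entropy of $P$ for $\nu$. We claim that
\begin{equation}\label{tower}
\int_{F_n}\Ent_{\nu_{\hx}}(P^n)\,d\hm\longrightarrow h(P).
\end{equation}
The functions $\phi_n=\frac1n\Ent_{\nu_{\hx}}(P^n)$ tend to $h(P)$ in $L^1$ by the subadditive ergodic theorem, and $|\phi_n\circ\hg-\phi_n|\le\frac1n\log|P|$. Averaging over the first $\lceil\gamma n\rceil$ translates of $F_n$, where $0<\gamma<1$, gives
$$n\int_{F_n}|\phi_n-h(P)|\,d\hm\le\gamma^{-1}\|\phi_n-h(P)\|_1+\gamma\log|P|.$$
Since $n\hm(F_n)\to1$, the claim follows.

Take finite partitions $P_0\le P_1\le\cdots$ that separate the points of $W$, with $P_0$ trivial. For $k\ge1$ and $\hx\in F_n$, encode the $P_k^n$-name, given $\hx$ and the $P_{k-1}^n$-name, by a prefix code in $q$ letters. By Kraft's inequality a name of conditional probability $\rho>0$ can be given length $\lfloor-\log_q\rho\rfloor+1$. Place such a word at every visit to $F_n$. By (\ref{tower}) there is a least $n=n_k(\nu)$ for which the mean number of letters per unit time is less than
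$$\big(h(P_k)-h(P_{k-1})+2^{-k}\zeta\big)/\log q .$$
Call these the words of level $k$. The means over all levels add up to less than $\hm(B')$.

Write the levels into the slots one after another. Level $k$ is written in rounds $j=0,1,2,\dots$. In round $j$, each unfinished word placed at time $i$ writes its next letter at time $i+j$, if that time is a slot which is still empty. There are no conflicts within a round. By invariance of $\nu$, the density of the slots ever used is at most the total mean number of letters. So by ergodicity a set of slots of positive density stays empty, almost surely. A word that never finished would leave no later slot empty. Hence almost surely every word is finished. Fill the unused slots with $1$.

To decode, suppose that $\hx$, $\nu$ and the full $P_{k-1}$-name are known. Then we know the codes of level $k$ and the slots used by the earlier levels. We can replay the rounds, since a prefix code shows when a word has ended. This recovers the $P_k$-name, because the intervals $[i,i+n_k]$ cover $\Z$.

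The conditional measures $\nu_{\hx}$ can be chosen jointly Borel in $(\nu,\hx)$, and the codes can be chosen lexicographically. So the construction is Borel and equivariant. The set where it succeeds has full measure for every ergodic $\nu$.
\end{proof}

\section{Measures of maximal entropy}

Let $\nu$ be an invariant measure on $Y_\mu$ with $h(\nu|X)=\bar h$. We do not assume that it is ergodic. Using $\pi$, regard $\nu$ as a measure on $\hX\times M$, and put $\lambda=\nu\times_{\hX}\nu$. For a pair over $\hx$, we regard $[y,y']$ as a point over the same $\hx$.

\begin{pro}\label{Pswap}
The image of $\lambda$ under $(y,y')\mapsto[y,y']$ is absolutely continuous with respect to $\nu$.
\end{pro}

\begin{proof}
Suppose not. By inner regularity there are a $\nu$-null set $C$ with compact fibers and a set $A$ of pairs, with $\rho=\lambda(A)>0$, on which $[y,y']\in C$. Shrinking $A$, we may assume that on $A$ the links $[y,y']$ and $[y',y]$ have one type $(\chi,\omega)$ and that $y,y'\in\Lambda(\chi,\omega)$. Let $b$ be given by Theorem \ref{Tglue}, and $\delta$ by Corollary \ref{Cexp} for the constants $4\omega(0)$ and $b$. Shrinking again, we may assume that each of $y_0$ and $y'_0$ varies by at most $\delta$ on $A$. Let $C^r$ be the fiberwise $r$-neighborhood of $C$. Fix $r$ with $\nu(C^{2r})<\rho/20$, and let $N$ be large.

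Choose $(y,y')$ with law $\lambda$. Independently, cut $\Z$ into intervals of length $2N$ with a uniform random phase, and pick independent uniform integers, one in the first half of each interval. Let $T$ be the set of picked integers $n$ with $(f^ny,f^ny')\in A$. Its gaps exceed $N$, and
$$\tau:=\Pr(0\in T)=\rho/(2N).$$
Almost surely $T$ is empty or unbounded in both directions. Let $s\in\{0,1\}^\Z$ satisfy $s_n\ne s_{n-1}$ exactly for $n\in T$, with $s_0$ an independent fair coin. The process $(y,y',s)$ is stationary.

Let $z$ be the point of the itinerary that follows $y$ where $s=0$ and $y'$ where $s=1$. Let $z'$ be the point of the opposite itinerary. If $T$ is empty, these are just $y$ and $y'$ in the appropriate order. Otherwise $y\to z\to y$ and $y\to z'\to y$. By Lemma \ref{Lclass}(1), the laws of $z$ and $z'$ are carried by $Y_\mu$. So their relative entropies are at most $\bar h$.

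The data $(\hx,z,z',s)$ determine $(y,y')$. Indeed, by Theorem \ref{Tglue}(2), two candidates for $y$ are within $4\omega(0)e^{-bd_T(n)}$ of each other at each time $n$. At the times in $T$ they lie in $\Lambda(\chi,\omega)$ and are $\delta$-close. So they coincide by Corollary \ref{Cexp}, and the same holds for $y'$. Computing the relative entropy of $(y,y',s)$ in two ways by the Abramov--Rokhlin formula, we get
\begin{equation}\label{swap}
2\bar h+h(s\,|\,y,y')\le2\bar h+h(s\,|\,\hx,z,z').
\end{equation}

Condition on $y$, $y'$ and the phase. The intersections of $T$ with the different intervals are then independent. One such intersection has entropy at least $(V/N)\log N$, where $V$ counts the visits to $A$ in the first half of the interval. Since $V$ has mean $N\rho$,
$$h(s\,|\,y,y')\ge\tau\log N .$$

Let $E$ be the event that $z$ or $z'$ lies in $C^r$. If $0\in T$, one of these two points is within $e^{-bN}<r$ of $[y,y']\in C$. So $\{0\in T\}\subset E$. On the other hand, outside an event of probability $O(1/N)$, the distance $d_T(0)$ is so large that $z$ and $z'$ are within $r$ of $y$ and $y'$ in some order. Hence $\Pr(E)\le2\nu(C^{2r})+O(1/N)\le\rho/8$. An event of probability $u$ has entropy at most $u\log(e/u)$, so
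$$h(s\,|\,\hx,z,z')\le\Ent(\mathbf 1_{\{0\in T\}}\,|\,\mathbf 1_E)\le\tau\log\frac{e\Pr(E)}{\tau}\le\tau\log\frac{eN}4<\tau\log N .$$
This contradicts (\ref{swap}).
\end{proof}

\begin{thm}\label{Tmme}
At most one invariant measure on $Y_\mu$ has relative entropy $\bar h$. If it exists and $\bar h>0$, it is isomorphic over $\hX$ to the product of $\hX$ with the Bernoulli shift of entropy $\bar h$.
\end{thm}

\begin{proof}
\emph{Uniqueness.} Let $\phi=\mathbf 1_A\otimes\psi$, with $A\subset\hX$ and $\psi\in C(M)$. Its forward and backward Birkhoff averages $\phi^\pm$ agree $\nu$-almost everywhere. By Proposition \ref{Pswap} they agree at $[y,y']$, so $\phi^-(y)=\phi^+(y')$ for $\lambda$-almost every pair. Thus $\phi^+$ is a function of $\hx$, and hence constant. This shows that $\nu$ is ergodic. The average of two maximizing measures is maximizing, so there is only one.

\emph{Independence of past and future.} Translate the dyadic grids of $\R^d$ by a Lebesgue typical vector. By Fubini's theorem we obtain an increasing sequence of finite partitions $P$ of $M$, separating points, such that
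$$\sum_n\nu\{y:\operatorname{dist}(y_0,\partial P)<e^{-cn}\}<\infty\quad\text{for all }c>0 .$$
Fix one of them. By the Borel--Cantelli lemma, the $P$-name of $[y,y']$ differs in only finitely many places from the spliced name, which is that of $y$ at negative times and that of $y'$ at the other times.

On $\hX\times P^\Z$, let $\mathbf P$ be the law of $\hx$ and the name $a$ of $y$. Let $\mathbf Q$ be the law of $\hx$ and the spliced name. Let $\mathcal F_k$ be generated by $\hx$ and the $a_n$ with $|n|\ge k$, and put $\mathcal T=\bigcap_k\mathcal F_k$. By Proposition \ref{Pswap}, $\mathbf Q\ll\mathbf P$ on $\mathcal T$. Moving the splice by one step changes one symbol, so $\mathbf Q$ is invariant on $\mathcal T$. Since $\mathbf P$ is ergodic, $\mathbf Q=\mathbf P$ on $\mathcal T$. (Compare the treatment of weak Bernoulli processes in \cite{Be}.)

Let $\beta_k(\hx)$ be the total variation distance, given $\hx$, between the joint law of $(a_n)_{n\le-k}$ and $(a_n)_{n\ge k}$ and the product of their laws. Its integral is the distance between $\mathbf P$ and $\mathbf Q$ on $\mathcal F_k$. By reverse martingale convergence,
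\begin{equation}\label{wb}
\int\beta_k\,d\hm\longrightarrow0 .
\end{equation}

\emph{The Bernoulli property.} We use Thouvenot's theorem \cite{Th1,Th2,Ki}, as recalled in \cite[Sections 1--2]{AGTW}. Consider an ergodic system of finite entropy with a factor $\hX$. A finite partition is \emph{relatively very weak Bernoulli} if the expected $\bar d$-distance between the law of its next $n$ symbols given $\hx$ and the past, and their law given $\hx$ alone, tends to zero. If an increasing sequence of such partitions generates together with $\hX$, then the system is the product of $\hX$ with a Bernoulli shift.

Our base may have infinite entropy, so we first reorder its orbits, as in \cite{RW,DP,AGTW}. By Dye's theorem there is an odometer $\tilde g=\hg^{j(\hx)}$ on $\hX$ with the same orbits as $\hg$. The map $\tilde f=f^{j(\hx)}$ is ergodic for $\nu$, and has relative entropy $\bar h$ by \cite{RW}. We must find a partition whose labels along the orbit, given $\hx$, are independent with a fixed law and determine the point. This property does not depend on the order of the orbit. So it suffices to show that $P$ is relatively very weak Bernoulli for $\tilde f$.

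Let $J_n$ be the set of $t$ with $\hg^t\hx\in\{\hx,\tilde g\hx,\dots,\tilde g^{n-1}\hx\}$. All laws below are conditioned on $\hx$. By convexity of $\bar d$, it is enough to compare the law of $a|_{J_n}$ given $a|_{\Z\setminus J_n}$ with the law of $a|_{J_n}$.

Fix $k$ and $L>2k$. Replace $F_L$ by one of its $L$ disjoint translates, so that $\int_{F_L}\beta_k\le L^{-1}\int\beta_k$. For consecutive visits $s<t$ to $F_L$, call $[s+k,t-k]$ a \emph{core}. Call it \emph{inner} if $[s-k,t+k]\subset J_n$. Cutting at $s$ and at $t$ shows that the word on the core is independent of the symbols outside $(s-k,t+k)$, up to a total variation error of $2\beta_k(\hg^s\hx)+2\beta_k(\hg^t\hx)$.

Reveal the inner cores one at a time. This couples the conditional law of their words with the product of the laws of these words. Averaged over $\hx$ and the conditioning, the expected number of mismatched symbols is at most
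$$4(L+1)\,n\int_{F_L}\beta_k\,d\hm\le8n\int\beta_k\,d\hm .$$
The same holds without the conditioning on $a|_{\Z\setminus J_n}$. Each $\hg^j\hx$ is a $\tilde g$-iterate of $\hx$, so the expected proportion of $t\in J_n$ with $[t-2L,t+2L]\not\subset J_n$ tends to zero. Hence the inner cores miss an expected proportion at most $2k/L+o(1)$ of $J_n$. The upper limit of the expected $\bar d$-distance is therefore at most $16\int\beta_k\,d\hm+2k/L$. Let $L\to\infty$ and use (\ref{wb}).
\end{proof}

\section{Proof of the Main Theorem}

\begin{pro}\label{Piso}
Let $0<\bar h<\infty$, and let $W,W'$ be Borel extensions of $\hX$. Suppose that each of them has relative entropies at most $\bar h$, and admits almost embeddings of $S(B,q)$ over $\hX$ with $\hm(B)\log q$ arbitrarily close to $\bar h$. Suppose also that either neither has a measure of relative entropy $\bar h$, or each has exactly one and the two are isomorphic over $\hX$. Then $W$ and $W'$ are Borel isomorphic over $\hX$ outside negligible sets.
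\end{pro}

\begin{proof}
Take $0=t_0<t_1<\cdots$ tending to $\bar h$. Let $W_j$ be the invariant Borel set where $t_j\le h(\nu_w|\hX)<t_{j+1}$, and define $W'_j$ likewise. By Proposition \ref{Pcode}, $W_j$ almost embeds in $W'$. Embeddings preserve relative entropy, so it almost embeds in $W'_j$. The same holds in the other direction. Remove the exceptional sets together with all their iterated images and preimages under the two maps. The Cantor--Bernstein construction then gives an isomorphism between what remains of $W_j$ and $W'_j$. The rest of $W$ and $W'$ carries at most the maximizing measures, and there we use the given isomorphism.
\end{proof}

\begin{pro}\label{Pmodel}
For each class there is a mixing Markov shift $\Sigma$ of entropy $\bar h$ such that $\hX\times\Sigma$ and $Y_\mu$ are Borel isomorphic over $\hX$ outside negligible sets.
\end{pro}

\begin{proof}
For a trivial class take $\Sigma$ to be a point. Otherwise $\bar h>0$. Put $\kappa=3$ if $\bar h$ is attained on $Y_\mu$, and $\kappa=2$ if it is not. Choose integers $c_n\ge0$ with
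$$c_n=e^{n\bar h}n^{-\kappa}+O(1),\qquad\sum_nc_ne^{-n\bar h}=1 .$$
To find them, take $\lfloor e^{n\bar h}n^{-\kappa}\rfloor$ for large $n$ and zero for small $n$, and add the digits of the expansion of the remainder in base $e^{\bar h}$. Let $\Sigma$ be the shift of the graph made of $c_n$ loops of length $n$, for each $n$, at one vertex. It is mixing. By Gurevich's theory \cite{Gu} (see also \cite{BB}), it has entropy $\bar h$, and it has a measure of maximal entropy exactly when $\sum nc_ne^{-n\bar h}<\infty$, that is, when $\kappa=3$. This measure is unique and Bernoulli.

Placing loops between consecutive visits to $F_n$ embeds $S(F_n,q)$ in $\hX\times\Sigma$, with $q=\min(c_n,c_{n+1})$. Here $\hm(F_n)\log q\to\bar h$. A measure on $\hX\times\Sigma$ has relative entropy at most the entropy of its $\Sigma$-marginal. If its relative entropy is $\bar h$, this marginal is the Bernoulli measure above. An independent generator $Q$ then satisfies $\Ent(Q\,|\,Q^-\vee\hX)=\Ent(Q)$, where $Q^-$ is its past. So the measure is the product measure. Corollary \ref{Chorse}, Theorem \ref{Tmme} and Ornstein's theorem now show that Proposition \ref{Piso} applies.
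\end{proof}

It remains to define the map on the exceptional set. We use Hochman's theorem \cite{Ho2}: an automorphism of a standard Borel space with no invariant probability measure embeds in the full shift on two symbols.

\begin{lem}\label{Lnull}
Let $V$ be a Borel extension of $\hX$ with no invariant measure over $\hm$, and let $\hm(B)>0$. After a null set is removed from the base, $V$ embeds in $S(B,2)$ over $\hX$.
\end{lem}

\begin{proof}
Keep only the base points that are generic for a countable generating algebra containing $B$. Then the first return map to $B$ has the normalized restriction of $\hm$ as its only invariant probability. An invariant probability for the induced map on the part of $V$ over $B$ would thus have integrable return time, and would give an invariant measure on $V$ over $\hm$. So Hochman's theorem applies to the induced map. Write its two symbols at the visits to $B$.
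\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Choose one measure in each homoclinic class. Let $Y_i$, $X_i$, $\Sigma_i$ be the corresponding objects. By Proposition \ref{Pcount} the sets $Y_i$ have negligible intersections, which we remove, and their union carries every hyperbolic measure. By Proposition \ref{Preg} it carries no other invariant measure. Proposition \ref{Pmodel} therefore gives a map $\Phi_0$ with all the required properties, except that it is defined only outside an invariant negligible set $V_0$.

For each nontrivial class take $\Gamma_i:S(B_i,2)\to Y$ from Proposition \ref{Phorse}. We claim that, after a null set is removed from $X$, these maps together are injective. For given $i,j$, consider the pairs $((\hx,a),(\hx',a'))$ with $\Gamma_i(\hx,a)=\Gamma_j(\hx',a')$, where $\hx$ and $\hx'$ are different points of $\bigsqcup X_i$. They form an invariant Borel set with compact fibers over $X$. If these fibers were nonempty on a set of positive measure, the set would carry an invariant measure, by the Krylov--Bogolyubov theorem for random compact sets \cite[Section 1.6]{Ar}. This contradicts Proposition \ref{Phorse}(2). The claim now follows from Proposition \ref{Phorse}(1).

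Split $B_i$ into sets $B_i',B_{i,0},B_{i,1},\dots$ of positive measure. Let $S_{i,k}\subset S(B_i,2)$ consist of the sequences that are arbitrary at the visits to $B'_i$, equal to $2$ at the visits to $B_{i,k}$, and equal to $1$ elsewhere. These are disjoint invariant copies of $S(B_i',2)$.

We define invariant negligible sets $V_k$ inductively. The part of $V_k$ in the trivial pieces lies over a null set of $X$, which we discard. By Lemma \ref{Lnull}, the rest has an embedding $\Psi_k$ over $X$ into $\bigcup_i\Gamma_i(S_{i,k})$. Its image is negligible, and so is
$$V_{k+1}=\Phi_0^{-1}(\Psi_k(V_k)).$$
The sets $V_k$ are disjoint, because the images $\Psi_k(V_k)$ are. Put $\Phi=\Psi_k$ on $V_k$ and $\Phi=\Phi_0$ elsewhere. This map is defined everywhere, Borel, injective and equivariant. It differs from $\Phi_0$ only on a negligible set, so it has properties (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cuniv}]
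The class is not trivial, so $\bar h>0$. Part (3) is Theorem \ref{Tmme}. Every measure in the class factors onto $\hX$ through $\pi$. Conversely, let $Z$ factor through $\hX$, with $h(Z|X)<\bar h$. Take a Borel model of $Z$ that carries only the given measure, and apply Proposition \ref{Pcode} and Corollary \ref{Chorse}. This proves (2).

An atomic ergodic measure in the class has a constant finite number $k$ of atoms over each $\hx$, hence $kp$ over each $x$. For each $k$ there is an ergodic $k$-point extension of $\hX$. Indeed, a mixing transformation has one, and it can be transferred to $\hX$ by Dye's theorem. Its relative entropy is zero, so it embeds in the horseshoes given by Proposition \ref{Phorse} for $\nu=\mu$ and $q_n=2$. The last assertion of that proposition gives (1).

Finally, $\{\pi(y)=\pi(y')\}$ is an invariant set of $\mu\times_X\mu$-measure $1/p$. So $p=1$ if $\mu\times_X\mu$ is ergodic.
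\end{proof}

\begin{proof}[Proof of Corollary \ref{Csurf}]
The maximizing measure $\mu$ is hyperbolic, by Ruelle's inequality for $f$ and $f^{-1}$. Its class is nontrivial and has $\hX=X$. Proposition \ref{Piso} applies to $X\times\Sigma$ and the whole space $Y$. Both contain an everywhere embedded copy of some $S(B,2)$. So the last step in the proof of Theorem \ref{Tmain} gives everywhere defined embeddings in both directions, after a null set is removed from $X$. Apply the Cantor--Bernstein construction.
\end{proof}

\section{The role of the hypotheses}\label{Shyp}

Choose $\gamma$ so that the product of $g$ with the circle rotation $R_\gamma$ is ergodic. Then the only invariant measure of $g\times R_\gamma$ over $m$ is the product of $m$ with Lebesgue measure. So $g\times R_\gamma$, and its product with any Anosov map, have no invariant measure with atomic conditional measures. Thus zero exponents cannot be allowed. Some control on the norms is needed as well.

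\begin{pro}
Over any base $(X,m,g)$ as above there is a Borel skew product by $\mathrm{C}^\infty$ circle diffeomorphisms that has an invariant measure with fiber exponent $-\log2$, but no invariant measure with atomic conditional measures.
\end{pro}

\begin{proof}
Choose decreasing sets $E_i\subset X$ with $m(E_i)\to0$, constant over such long stretches that almost every $x$ has $g^{-i}x\in E_i$ for infinitely many $i$. For $j\ge1$ put
$$J(x,j)=\min\{i\ge j:g^{j-i}x\in E_i\},$$
and define
$$s(x,j)=j+2,\qquad s(x,-j)=2J(x,j)-j+2 .$$
Then $s(x,k)\ge|k|+2$. Also $J(gx,j-1)=J(x,j)$ unless $gx\in E_{j-1}$. So for almost every $x$ we have $s(gx,k+1)=s(x,k)+1$ for all but finitely many $k$.

In the circle over $x$, blow up each point $k\gamma$, $k\ne0$, to an interval $I_k(x)$ of length $2^{-s(x,k)}$. Blow up $0$ to an interval $I_0(x)$ that brings the sum of the lengths to $1$. We obtain a circle of length $1$ in which these intervals have full length. Let $h_x$ map $I_k(x)$ onto $I_{k+1}(gx)$. For all but finitely many $k$ we take it affine, with slope $1/2$. It then extends to an affine map of slope $1/2$ on each arc between the exceptional intervals. On those intervals we extend it to a smooth diffeomorphism.

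Collapsing the intervals maps this skew product onto $g\times R_\gamma$. The product measure lifts to an invariant measure on which $h_x'=1/2$. Every invariant measure projects to the product measure, so its conditional measures have no atoms.
\end{proof}

Theorem \ref{Tmain} is a statement in the Borel category, and we claim no continuity of $\Phi$ along the fibers. It also does not decide whether the entropy of a given class is attained. By Proposition \ref{Piso}, this alternative, the number $\bar h$ and the extension $\hX$ together determine the class up to isomorphism over the base, outside negligible sets.

\end{document}
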